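\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the limit theorem for a\\
Kolmogorov--Smirnov type test of stationarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The test for stationarity of Preu\ss, Vetter and Dette (2013) rests on a
functional central limit theorem for sums of local periodograms of a Gaussian
locally stationary process. The original proof bounds cumulants of all orders
and applies chaining. This paper gives a short proof, under the same
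assumptions, that does neither. Each local Fourier coefficient of the data is
regressed on the matching coefficient of the innovations. The theorem of
Pythagoras and Parseval's identity control all residuals at once. A fourth
moment bound then shows that the summed periodograms are uniformly close, at an
explicit rate, to partial sums of independent random variables.
\end{abstract}

\noindent\emph{Keywords:} Bartlett approximation; empirical spectral process;
local periodogram; locally stationary process; test for stationarity.

\section{Introduction}

The second-order structure of an observed time series often drifts over time.
The locally stationary processes of Dahlhaus \cite{D97} describe such a drift
through a spectral density $f(u,\lambda)$ that depends on rescaled time
$u\in[0,1]$, and in this model a test for stationarity has to decide whether the
dependence on $u$ is really present. Tests have been built from wavelet
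coefficients by von Sachs and Neumann \cite{SN}, from $L_2$ distances by
Paparoditis \cite{P09} and by Dette, Preu\ss{} and Vetter \cite{DPV}, and from
correlations of Fourier coefficients by Dwivedi and Subba Rao \cite{DS}.

Following a suggestion of Dahlhaus \cite{D09}, Preu\ss, Vetter and Dette
\cite{PVD} based a test on the supremum norm of
\begin{equation}\label{D}
D(v,\omega):=\frac1{2\pi}\int_0^1\!\int_0^{\pi\omega}
\bigl(1_{[0,v]}(u)-v\bigr)f(u,\lambda)\dd\lambda\dd u,
\qquad (v,\omega)\in[0,1]^2 .
\end{equation}
They estimate $D$ by summing local periodograms over time blocks and Fourier
frequencies, and their main result, Theorem~2.1 of \cite{PVD}, is the weak
convergence of the standardized estimator to a Gaussian process. Local power was
studied further by Paparoditis and Preu\ss{} \cite{PaP}, and Puchstein and
Preu\ss{} \cite{PuP} proposed a related multivariate test.

The proof in \cite{PVD} is long. It expands the mean and the covariance as
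multiple sums, bounds the cumulants of every order by means of indecomposable
partitions, derives an exponential inequality, and concludes by chaining as in
Dahlhaus \cite{D88}. The general theory of Dahlhaus and Polonik
\cite{DP06,DP09} also relies on exponential inequalities and entropy bounds. It
concerns the integrated pre-periodogram, a different statistic.

The aim of this paper is to prove the theorem by reducing it to independent
summands. Replacing a periodogram by the spectral density times the periodogram
of the innovations is the classical Bartlett approximation; see Brockwell and
Davis \cite[Section~10.3]{BD}, and Sergides and Paparoditis \cite{SP} for the
local periodogram. The work closest in method is that of Giraitis and Koul
\cite{GK}. They treat a single weighted sum of periodogram ordinates of a
stationary linear process, and control the remainder through covariances of
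Fourier coefficients at all pairs of frequencies. Here the approximation must be
uniform in two parameters and the process is not stationary, but no such pairs
have to be considered. We take as multiplier the exact regression coefficient
instead of the transfer function. The size of the remainder then follows from
orthogonality, and it is so small that a union bound gives uniformity. One
covariance between the data and the innovations has to be computed. The other
tools are Lyapunov's central limit theorem, Doob's inequality and the usual
criterion for weak convergence.

Section~\ref{sec2} states the theorem and Section~\ref{sec3} the approximation
behind it. Both are proved in the Appendix, without using any result of
\cite{PVD}. The results of that paper on the pre-periodogram and the bootstrap
are not treated here.

\section{The test statistic}\label{sec2}

The model and the assumptions are those of \cite{PVD}. Let $(Z_t)_{t\in\mathbb
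Z}$ be independent standard normal variables and, with real coefficients, let
\begin{equation}\label{model}
X_{t,T}=\sum_{l\in\mathbb Z}\psi_{t,T,l}Z_{t-l},\qquad t=1,\dots,T .
\end{equation}
There are twice continuously differentiable functions
$\psi_l\colon[0,1]\to\mathbb R$ with
\begin{gather}
\sum_{l\in\mathbb Z}\max_{1\le t\le T}|\psi_{t,T,l}-\psi_l(t/T)|=O(1/T),
\label{appr}\\
\sum_{l\in\mathbb Z}\bigl(|l|\,\|\psi_l\|_\infty+\|\psi_l'\|_\infty
+\|\psi_l''\|_\infty\bigr)<\infty ,\label{smooth}
\end{gather}
where $\|\cdot\|_\infty$ is the supremum norm. The transfer function and the
time varying spectral density are
\[
A(u,\lambda):=\frac1{\sqrt{2\pi}}\sum_{l\in\mathbb Z}\psi_l(u)e^{-\ii\lambda l},
\qquad f(u,\lambda):=|A(u,\lambda)|^2 .
\]

Write $T=NM$ with $N$ even, and cut the sample into the blocks
$B_j:=\{(j-1)N+1,\dots,jN\}$, $j=1,\dots,M$. Put $u_j:=(j-\frac12)/M$ and
$\lambda_k:=2\pi k/N$. The local periodogram at $(u_j,\lambda_k)$ is
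\[
I_{jk}:=|d_{jk}|^2,\qquad
d_{jk}:=\frac1{\sqrt{2\pi N}}\sum_{t\in B_j}X_{t,T}\,e^{-\ii\lambda_kt};
\]
it is denoted by $I_N^X(u_j,\lambda_k)$ in \cite{PVD}. The estimator of
\eqref{D} and its centering are
\begin{align*}
\hat D_T(v,\omega)&:=\frac1T\sum_{j=1}^{\lfloor vM\rfloor}
\sum_{k=1}^{\lfloor\omega N/2\rfloor}I_{jk}
-\frac{\lfloor vM\rfloor}{M}\,\frac1T\sum_{j=1}^{M}
\sum_{k=1}^{\lfloor\omega N/2\rfloor}I_{jk},\\
D_{N,M}(v,\omega)&:=D\Bigl(\frac{\lfloor vM\rfloor}{M},
\frac{\lfloor\omega N/2\rfloor}{N/2}\Bigr),
\end{align*}
and the empirical spectral process is $\hat G_T:=\sqrt T(\hat D_T-D_{N,M})$. The
block length satisfies
\begin{equation}\label{NM}
N\to\infty,\qquad M\to\infty,\qquad T^{1/2}/N\to0,\qquad N/T^{3/4}\to0 .
\end{equation}
We write $\Rightarrow$ for weak convergence in $\ell^\infty([0,1]^2)$ with the
supremum norm.

\begin{theorem}[Preu\ss, Vetter and Dette \cite{PVD}]\label{main}
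Under \eqref{model}--\eqref{NM} we have $\hat G_T\Rightarrow G$ as $T\to\infty$,
where $G$ is a centered Gaussian process with continuous paths and
\[
\Cov\bigl(G(v_1,\omega_1),G(v_2,\omega_2)\bigr)
=\frac1{2\pi}\int_0^1\!\int_0^{\pi(\omega_1\wedge\omega_2)}
\bigl(1_{[0,v_1]}(u)-v_1\bigr)\bigl(1_{[0,v_2]}(u)-v_2\bigr)
f^2(u,\lambda)\dd\lambda\dd u .
\]
\end{theorem}

The theorem covers both the null hypothesis and fixed alternatives. If $f$ does
not depend on $u$, then $D_{N,M}=0$ and $\sqrt T\|\hat D_T\|_\infty$ converges
in distribution to $\|G\|_\infty$. Otherwise $D\ne0$, and the same statistic
tends to infinity in probability.

\section{Approximating the test statistic}\label{sec3}

For $1\le j\le M$ and $1\le k\le N$, let $f_{jk}$ be the average of $f$ over the
cell
\[
Q_{jk}:=[(j-1)/M,\,j/M]\times[\lambda_{k-1},\lambda_k],
\]
which has area $2\pi/T$. Replacing every $I_{jk}$ in $\hat D_T$ by $f_{jk}$
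gives exactly $D_{N,M}$. Hence
\begin{equation}\label{bridge}
\hat G_T(v,\omega)=S_T(v,\omega)-\frac{\lfloor vM\rfloor}{M}S_T(1,\omega),
\qquad
S_T(v,\omega):=\frac1{\sqrt T}\sum_{j=1}^{\lfloor vM\rfloor}
\sum_{k=1}^{\lfloor\omega N/2\rfloor}(I_{jk}-f_{jk}).
\end{equation}
The Fourier coefficients of the innovations,
\[
\zeta_{jk}:=\frac1{\sqrt N}\sum_{t\in B_j}Z_t\,e^{-\ii\lambda_kt},
\]
satisfy $\E|\zeta_{jk}|^2=1$. The blocks are disjoint, and on each block the
vectors $(\cos\lambda_kt)_t$, $(\sin\lambda_kt)_t$, $1\le k<N/2$, and
$(\cos\pi t)_t$ are orthogonal. Therefore the $\zeta_{jk}$ with $1\le j\le M$
and $1\le k\le N/2$ are independent, and $|\zeta_{jk}|^2$ is standard
exponential for $k<N/2$ and $\chi^2_1$ distributed for $k=N/2$. We compare $S_T$
with the following process of sums of independent centered variables:
\[
W_T(v,\omega):=\sum_{j=1}^{\lfloor vM\rfloor}
\sum_{k=1}^{\lfloor\omega N/2\rfloor}Y_{jk},
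\qquad Y_{jk}:=\frac{f_{jk}}{\sqrt T}\bigl(|\zeta_{jk}|^2-1\bigr).
\]

\begin{theorem}\label{coupling}
Assume \eqref{model}--\eqref{smooth} and put $\delta_T:=T^{1/2}/N+N^2/T^{3/2}$.
There is a constant $C$ such that, for all large $T$,
\[
\E\|S_T-W_T\|_\infty\le C\bigl(\delta_T+\sqrt{\delta_T}\,\bigr).
\]
\end{theorem}

The last two conditions in \eqref{NM} say precisely that $\delta_T\to0$.

\begin{remark}
The proof uses the multiplier $a_{jk}=\E[d_{jk}\overline{\zeta_{jk}}]$ where the
usual Bartlett approximation would use $A(u_j,\lambda_k)$. This makes the cross
term in $|d_{jk}|^2$ exactly centered, and it turns the residual sum of squares
into the difference of two approximations of the same integral. The choice is
familiar in numerical linear algebra: the numbers $\sqrt{2\pi}\,a_{jk}$,
$1\le k\le N$, are the eigenvalues of T.~Chan's \cite{Ch} optimal circulant
approximation to the matrix $(\psi_{t,T,t-s})_{t,s\in B_j}$.
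\end{remark}

\begin{remark}
The constants in the proofs depend on the model only through
$\|\psi_0\|_\infty$ and the bounds in \eqref{appr} and \eqref{smooth}. The
functions $\psi_l$ may therefore vary with $T$, as they do under local
alternatives, provided that these quantities stay bounded and the spectral
densities $f_T$ converge uniformly to a limit $f$. Theorem~\ref{main} then holds
with the centering computed from $f_T$ and the covariance from $f$.
\end{remark}

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: Proofs}

The letter $C$ and the symbol $O(\cdot)$ stand for bounds that are uniform in
all indices, for $T$ large. Both proofs use the inequality
\begin{equation}\label{four}
\E\Bigl(\sum_\nu\xi_\nu\Bigr)^4
=\sum_\nu\E\xi_\nu^4+3\sum_{\nu\ne\nu'}\E\xi_\nu^2\,\E\xi_{\nu'}^2
\le3\Bigl(\sum_\nu(\E\xi_\nu^4)^{1/2}\Bigr)^2
\end{equation}
for finitely many independent centered variables $\xi_\nu$ with finite fourth
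moments.

\subsection{Proof of Theorem \ref{coupling}}

Put $\eps:=1/N+1/M^2$, so that $\delta_T=\sqrt T\eps$. For $1\le j\le M$ and
$1\le k\le N$, regress $d_{jk}$ on $\zeta_{jk}$:
\[
a_{jk}:=\E\bigl[d_{jk}\overline{\zeta_{jk}}\bigr],\qquad
r_{jk}:=d_{jk}-a_{jk}\zeta_{jk},\qquad\text{so that}\quad
\E\bigl[r_{jk}\overline{\zeta_{jk}}\bigr]=0 .
\]
For $p\le M$ and $q\le N/2$ let
$\Gamma_{pq}:=\sum_{j\le p}\sum_{k\le q}
\operatorname{Re}\bigl(\overline{a_{jk}\zeta_{jk}}\,r_{jk}\bigr)$.
We prove three claims:
\begin{align}
|a_{jk}|^2&=f_{jk}+O(\eps),\label{c1}\\
\sum_{j=1}^M\sum_{k=1}^N\E|r_{jk}|^2&\le CT\eps,\label{c2}\\
\E\Gamma_{pq}^4&\le C(T\eps)^2.\label{c3}
\end{align}
They imply the theorem. Indeed,
\[
I_{jk}-f_{jk}|\zeta_{jk}|^2=\bigl(|a_{jk}|^2-f_{jk}\bigr)|\zeta_{jk}|^2
+|r_{jk}|^2+2\operatorname{Re}\bigl(\overline{a_{jk}\zeta_{jk}}\,r_{jk}\bigr).
\]
Sum the first two terms in absolute value over all $(j,k)$, and use that there
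are at most $T$ pairs $(p,q)$. This gives
\[
\sqrt T\,\E\|S_T-W_T\|_\infty
\le CT\eps+2\Bigl(\sum_{p,q}\E\Gamma_{pq}^4\Bigr)^{1/4}
\le CT\eps+C(T^3\eps^2)^{1/4}
=C\sqrt T\bigl(\delta_T+\sqrt{\delta_T}\,\bigr).
\]

\begin{proof}[Proof of \eqref{c1}]
Since $\E[X_{t,T}Z_s]=\psi_{t,T,t-s}$,
\[
a_{jk}=\frac1{\sqrt{2\pi}\,N}\sum_{l\in\mathbb Z}\;
\sum_{t\in B_j:\;t-l\in B_j}\psi_{t,T,l}\,e^{-\ii\lambda_kl}.
\]
Replacing $\psi_{t,T,l}$ by $\psi_l(t/T)$ costs $O(1/T)$ by \eqref{appr}.
Dropping the restriction $t-l\in B_j$ then adds at most $|l|$ terms for each
$l$, which costs $O(1/N)$ by \eqref{smooth}. Thus
\begin{equation}\label{avg}
a_{jk}=\frac1N\sum_{t\in B_j}A(t/T,\lambda_k)+O(1/N).
\end{equation}
Let $g$ be $A$ or $f$. By \eqref{smooth}, the functions $g$,
$\partial_\lambda g$, $\partial_ug$ and $\partial_u^2g$ are bounded, so
\[
g(u,\lambda)=g(u_j,\lambda_k)+(u-u_j)\,\partial_ug(u_j,\lambda_k)+O(\eps),
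\qquad(u,\lambda)\in Q_{jk}.
\]
The average of $u-u_j$ over $Q_{jk}$ is $0$, and the average of $t/T-u_j$ over
$B_j$ is $1/(2T)$. Hence $f_{jk}=f(u_j,\lambda_k)+O(\eps)$ and, by \eqref{avg},
$a_{jk}=A(u_j,\lambda_k)+O(\eps)$. As $f=|A|^2$, the claim follows. In
particular, the $a_{jk}$ are bounded.
\end{proof}

\begin{proof}[Proof of \eqref{c2}]
Orthogonality gives $\E|r_{jk}|^2=\E|d_{jk}|^2-|a_{jk}|^2$. By Parseval's
identity on each block and \eqref{c1},
\[
\sum_{j=1}^M\sum_{k=1}^N\E|r_{jk}|^2
=\frac1{2\pi}\sum_{t=1}^T\E X_{t,T}^2-\sum_{j=1}^M\sum_{k=1}^Nf_{jk}+O(T\eps).
\]
The sum of the $f_{jk}$ equals $\frac T{2\pi}\int_0^1\int_0^{2\pi}f$. On the
other hand, by \eqref{appr},
\[
\E X_{t,T}^2=\sum_l\psi_l(t/T)^2+O(1/T)
=\int_0^{2\pi}f(t/T,\lambda)\dd\lambda+O(1/T).
\]
Since $\partial_uf$ is bounded, it follows that
$\sum_t\E X_{t,T}^2=T\int_0^1\int_0^{2\pi}f+O(1)$. The two integrals cancel, and
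$1\le T\eps$.
\end{proof}

\begin{proof}[Proof of \eqref{c3}]
Let the real vectors $U$ and $V$ list the real and imaginary parts of the
$a_{jk}\zeta_{jk}$ and of the $r_{jk}$, respectively, for $j\le p$ and $k\le q$.
Then $\Gamma_{pq}=U^\top V$. The pair $(U,V)$ is centered Gaussian, so we may
write $U=K\eta$ and $V=L\eta$, with matrices $K,L$ and a finite-dimensional
standard normal vector $\eta$. These $\zeta_{jk}$ are independent, so
$KK^\top=\Cov(U)$ is block diagonal, with $2\times2$ blocks of trace
$|a_{jk}|^2$. The operator norm of $K$ is therefore at most
$\max|a_{jk}|\le C$. By \eqref{c2}, the Frobenius norm of $L$ satisfies
$\|L\|_F^2=\E[V^\top V]\le CT\eps$.

The eigenvalues $\mu_\nu$ of the symmetric matrix $(K^\top L+L^\top K)/2$ thus
satisfy
\[
\sum_\nu\mu_\nu=\E\Gamma_{pq}=0,\qquad
\sum_\nu\mu_\nu^2\le\|K^\top L\|_F^2\le\|K\|_{\mathrm{op}}^2\|L\|_F^2\le CT\eps .
\]
Diagonalizing this matrix shows that $\Gamma_{pq}$ has the law of
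$\sum_\nu\mu_\nu(\eta_\nu^2-1)$. Now apply \eqref{four}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It suffices to show that $W_T\Rightarrow W$, where $W$ is a centered Gaussian
process with continuous paths and
\begin{equation}\label{covW}
\Cov\bigl(W(v_1,\omega_1),W(v_2,\omega_2)\bigr)
=\frac1{2\pi}\int_0^{v_1\wedge v_2}\!\int_0^{\pi(\omega_1\wedge\omega_2)}
f^2(u,\lambda)\dd\lambda\dd u .
\end{equation}
For then $S_T\Rightarrow W$ by Theorem~\ref{coupling} and \eqref{NM}. Replacing
$\lfloor vM\rfloor/M$ by $v$ in \eqref{bridge} causes an error of at most
$\|S_T\|_\infty/M=o_P(1)$. The continuous mapping theorem gives
$\hat G_T\Rightarrow G$ with $G(v,\omega):=W(v,\omega)-vW(1,\omega)$, and the
covariance of $G$ follows from \eqref{covW} by bilinearity.

What remains is a classical invariance principle for independent summands, and
we include its proof. The maximal inequality used below goes back to Wichura
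\cite{Wi} and Cairoli \cite{Ca}. By the standard criterion
\cite[Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]{VW}, a sequence $W_T$ converges
in $\ell^\infty([0,1]^2)$ to a process with continuous paths if
\begin{enumerate}
\item[(1)] its finite-dimensional distributions converge, and
\item[(2)] $\lim_{m\to\infty}\limsup_{T\to\infty}P(\Omega_{T,m}>x)=0$ for all
$x>0$, where $\Omega_{T,m}$ is the supremum of
$|W_T(v,\omega)-W_T(v',\omega')|$ over $|v-v'|\le1/m$ and
$|\omega-\omega'|\le1/m$.
\end{enumerate}
Note that $\E Y_{jk}^4\le C/T^2$, because $f$ is bounded.

\begin{proof}[Proof of (1)]
The variance of $Y_{jk}$ is $f_{jk}^2/T$ for $k<N/2$ and twice that for $k=N/2$.
So
\[
\Cov\bigl(W_T(v_1,\omega_1),W_T(v_2,\omega_2)\bigr)
=\frac1T\sum_{j\le(v_1\wedge v_2)M}\;\sum_{k\le(\omega_1\wedge\omega_2)N/2}
f_{jk}^2+O(1/N),
\]
which converges to \eqref{covW} because $f$ is uniformly continuous. A fixed
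linear combination of values of $W_T$ is a sum of independent centered
variables. Its variance converges, and the fourth moments of its terms add up to
$O(1/T)$. Lyapunov's theorem (or Chebyshev's inequality, if the limiting
variance is zero) and the Cram\'er--Wold device give convergence to the
finite-dimensional distributions of $W$.
\end{proof}

\begin{proof}[Proof of (2)]
Consider a rectangle of $n$ indices $(j,k)$, with $p_0$ rows and $q_0$ columns.
Let $\Sigma_{pq}$ be the sum of the $Y_{jk}$ over its first $p$ rows and first
$q$ columns. Then $\max_q|\Sigma_{pq}|$ is a submartingale in $p$, and
$\Sigma_{p_0q}$ is a martingale in $q$. Doob's $L^4$ inequality, applied twice,
and \eqref{four} yield
\begin{equation}\label{doob}
\E\max_{p,q}\Sigma_{pq}^4\le(4/3)^4\,\E\max_q\Sigma_{p_0q}^4
\le(4/3)^8\,\E\Sigma_{p_0q_0}^4\le C(n/T)^2 .
\end{equation}
Fix $m$ and take $T$ so large that $M\ge m$ and $N/2\ge m$. For
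$s=0,\dots,m-1$ let
\[
\Delta_s:=\sup\bigl\{|W_T(v,\omega)-W_T(s/m,\omega)|:
s/m\le v\le(s+1)/m,\ 0\le\omega\le1\bigr\},
\]
and define $\Delta_s'$ in the same way with the roles of $v$ and $\omega$
exchanged. Each of these $2m$ variables has the form $\max_{p,q}|\Sigma_{pq}|$
for a rectangle with $n\le T/m$ indices. Moreover,
$\Omega_{T,m}\le3\max_s\Delta_s+3\max_s\Delta_s'$ by the triangle inequality.
Hence \eqref{doob} gives $\E\Omega_{T,m}^4\le Cm\cdot m^{-2}=C/m$, and (2)
follows from Markov's inequality.
\end{proof}

\end{document}
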